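\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tV}{\widetilde V}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
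\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Kazhdan--Laumon representations and Schur orthogonality]
{Kazhdan--Laumon representations, character sheaves and Schur orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\fq$. Following a proposal of
D.~Kazhdan and G.~Laumon, A.~Braverman and A.~Polishchuk used perverse sheaves
on the basic affine space to attach a representation of $G(\fq)$ to each
character of a rational maximal torus. Their main theorem says that this
representation is non-zero and finite-dimensional. In the quasi-regular case it
also gives the number of self-intertwiners, and identifies the character with
the trace function of a character sheaf.

We give a simpler proof. Two changes of variables, in which Frobenius plays no
role, bound the simple constituents of the sheaves that represent the Schur
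orthogonality relations. This is enough to bound multiplicities and, in the
regular case, to find the character up to a scalar. One Whittaker coefficient
fixes the scalar. The quasi-regular case follows by restriction from a group
with connected center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
Throughout, $G$ is a connected reductive group over a finite field $\fq$ of
characteristic $p$, and $\Gamma=G(\fq)$. We fix a rational Borel subgroup
$B=TU$, with $T$ rational, and write $W$ for the Weyl group. Varieties are
considered over $\overline{\mathbb F}_q$, and $\Fr$ is the geometric Frobenius
morphism. We write $\cD(Y)$ for the bounded constructible derived category of
$Y$ with coefficients in $\ql$, $\ell\ne p$, and $\tr(M)$ for the trace function
of a Weil complex $M$.

Let $\cS(T)$ be the group of rank one local systems on $T$ of finite order prime
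to $p$, rigidified at $1$. For $w\in W$ put $\Fr_w=w\circ\Fr:T\to T$ and
$T_w(\fq)=T^{\Fr_w}$. The map $\cL\mapsto\tr(\cL)$ identifies $\cS(T)^{\Fr_w}$
with the group of characters of $T_w(\fq)$. Let $W_\cL$ be the stabilizer of
$\cL$ in $W$, and $W_\cL^{\Fr_w}$ the subgroup of its elements that commute with
$\Fr_w$. One calls $\cL$ \emph{regular} if $W_\cL=1$, and \emph{quasi-regular}
if $\alpha^*\cL$ is non-constant for every coroot $\alpha$. The first condition
implies the second.

\subsection{Character sheaves}
To $\cL\in\cS(T)^{\Fr_w}$ there correspond a virtual representation of $\Gamma$,
due to P.~Deligne and G.~Lusztig \cite{DL}, and a perverse Weil sheaf $\cK_\cL$
on $G$, due to Lusztig \cite{L1}. Lusztig proved that $\tr(\cK_\cL)$ is, up to
sign, the character of this representation (cf.\ \cite{L2,La}). A proof by
higher categorical traces was recently given by D.~Gaitsgory, N.~Rozenblyum and
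Y.~Varshavsky \cite{GRV}. We use neither this theorem nor Deligne--Lusztig
varieties.

\subsection{Kazhdan--Laumon representations}
Kazhdan and Laumon \cite{KL} proposed to build representations of $\Gamma$ from
perverse sheaves on $X=G/U$ that are fixed by a twisted Frobenius functor
$\Fr^*\Phi_w$. One divides the span of such sheaves by the kernel of a pairing
defined by traces on $\Ext$ groups. Braverman and Polishchuk \cite{BP} turned
this proposal into a definition of representations $V_{\cL,w}$. Their main
result (\cite[Theorems 3 and 6]{BP}) is the following.

\begin{Thm}\label{intro}
The representation $V_{\cL,w}$ is non-zero and has finite dimension. For
quasi-regular $\cL$ its endomorphism algebra has dimension $\#W_\cL^{\Fr_w}$,
and its character is $\pm\tr(\cK_\cL)$.
\end{Thm}

The original construction of \cite{KL} was studied further by Polishchuk
\cite{P}, and C.~Morton-Ferguson \cite{MF} showed that it is well defined.
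A.~Eteve \cite{E} related the cohomology of the Kazhdan--Laumon kernels to that
of Deligne--Lusztig varieties. The only proof of Theorem \ref{intro} known to us
is the one in \cite{BP}.

\subsection{The method}
The proof in \cite{BP} repeats the construction for $G\times G$ and identifies
the outcome with $\End V_{\cL,w}$. It then has to follow the twisted Frobenius
through sheaves on $X\times X$. For this it computes the action of
$\Phi_w\boxtimes\Phi_w$ on the $G$-equivariant kernels, proves that matrix
coefficients are invariant under this functor, and constructs the Weil structure
of $\cK_\cL$ in a second way. It also needs a separate lower bound for the
number of intertwiners.

All these steps can be omitted. If a complex has just one simple constituent,
then its trace function is known up to a scalar, \emph{whatever its Weil
structure is}. The same holds for its class in $V_{\cL,w}$. By Schur
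orthogonality, information of this kind suffices. Thus no sheaf on $X\times X$
is ever given a Frobenius structure below.

Matrix coefficient sheaves, averaging over $G$, the Bruhat decomposition of
kernels and the use of Whittaker sheaves (which goes back to \cite{K}) are taken
from \cite{BP}. Passing to a connected center is a device of \cite{DL}. Lemmas
\ref{bruhat}, \ref{rankone} and \ref{sign} are well known, and we include their
proofs. No result of \cite{BP} is used. Besides the general theory of
$\ell$-adic and perverse sheaves \cite{BBD} and the structure theory of $G$, we
quote only the facts stated in \ref{charsheaf} and \ref{quasi}.

\subsection{Contents}
Section \ref{radon} introduces the functors $\Phi_w$. Section \ref{char}
contains the two changes of variables. In Section \ref{statement} we define
$V_{\cL,w}$ and state the theorem precisely, and in Section \ref{proof} we prove
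it.

\section{Radon transforms on the basic affine space}\label{radon}

\subsection{Equivariant complexes}\label{equiv}
Let $T$ act on $X=G/U$ by $t\cdot gU=gt^{-1}U$. The quotient is the flag variety
$\cB$. For $\cL\in\cS(T)$ let $\cD_\cL$ be the $(T,\cL)$-equivariant derived
category of $X$ (cf.\ \cite[2.5]{LY}). Explicitly, take $n$ prime to $p$ with
$\cL^{\otimes n}$ trivial, and let $\eta:X\to\overline X$ be the stack quotient
by the action $x\mapsto t^nx$. Then $\cD_\cL$ is the summand of
$\cD(\overline X)$ on which the $n$-torsion of $T$ acts by the character
corresponding to $\cL$. Its perverse heart $\Perv_\cL$ is the full subcategory
of $(T,\cL)$-equivariant objects of $\Perv(X)$.

We use the notation of functions for complexes. Thus $A(gx)$ is the inverse
image of $A$ under $(g,x)\mapsto gx$, juxtaposition is the tensor product, and
$\int_g$ is the direct image with compact supports along $g\in G$. When an
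integrand is $T$-invariant in a variable $x\in X$, it descends to $\cB$, and
$\int_x$ is always taken \emph{over $\cB$}. Changing the order of integration is
justified by base change and the projection formula. For example, Verdier
duality $D:\cD_\cL\to\cD_{\cL^{-1}}$ on $\overline X$ gives
\begin{equation}\label{hom}
\RHom_{\cD_\cL}(A,C)=\Bigl(\int_x A(x)\,DC(x)\Bigr)^*,
\end{equation}
and $M\in\cD(G)$ acts on $\cD_\cL$ by
\[
(M*A)(x)=\int_g M(g)\,A(g^{-1}x).
\]

A complex is \emph{glued from} given objects if it lies in the triangulated
subcategory they generate. Its \emph{constituents} are the simple subquotients
of its perverse cohomology. Each of them is then a constituent of one of the
given objects.

\subsection{The functors $\Phi_y$ and their kernels}
For each simple reflection $s$ let $\varphi_s:SL(2)\to G$ be the homomorphism
given by a rational pinning, and put
$\dot s=\varphi_s\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
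Lift $y\in W$ to $\dot y$ by means of a reduced word. Set
\[
Z_y=\{(gU,hU)\mid g^{-1}h\in U\dot yU\},\qquad \Phi_y=p_{2!}\,p_1^*[l(y)],
\]
where $p_1,p_2:Z_y\to X$ are the projections. They are fibrations with fiber
$\mathbb A^{l(y)}$. If $l(ys)>l(y)$, then $Z_{ys}=Z_y\times_XZ_s$, so that
$\Phi_{ys}=\Phi_s\Phi_y$. Since $Z_y$ is stable under $(y(t),t)\in T\times T$,
we also obtain $\Phi_y:\cD_\cL\to\cD_{y^*\cL}$.

The orbits of $G\times T\times T$ on $X\times X$ are
\[
\cO_y=\{(x,tx')\mid (x,x')\in Z_y,\ t\in T\}\simeq Z_y\times T,\qquad y\in W.
\]
Let $N_y=N_{y,\cL}$ be the local system $\ql\boxtimes y^*\cL$ on $\cO_y$,
extended by zero. For $A\in\cD_\cL$ we have
\begin{equation}\label{kernel}
(\Phi_yA)(x')=\int_x A(x)\,N_y(x,x')\,[l(y)].
\end{equation}

\begin{Lem}\label{bruhat}
Any $(G\times T\times T,\ql\boxtimes\cL^{-1}\boxtimes\cL')$-equivariant complex
on $X\times X$ is glued from the $N_{y,\cL}$ with $y^*\cL=\cL'$.
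\end{Lem}

\begin{proof}
Excision and truncation reduce us to an equivariant sheaf on one orbit $\cO_y$.
The stabilizer of $(U,\dot yU)$ is connected, and its image in $T\times T$ is
$\{(y(t),t)\}$. Hence the sheaf vanishes unless $y^*\cL=\cL'$, and in that case
it is a sum of copies of $N_y$.
\end{proof}

\subsection{Simple reflections}\label{simple}
Let $s$ be a simple reflection, with coroot $\alpha$. The basic affine space of
$SL(2)$ is $\mathbb A^2-0$, and each $g\in G$ defines a map
$i_g:\mathbb A^2-0\to X$, induced by $h\mapsto g\varphi_s(h)U$. We call
$A\in\cD_\cL$ \emph{$s$-acyclic} if $H^*_c(\mathbb A^2-0,i_g^*A)=0$ for all $g$.

If $\alpha^*\cL$ is non-constant, this always holds, because
$H^*_c(\mathbb G_m,\alpha^*\cL^{\pm1})=0$. Otherwise $i_g^*A$ descends to a
complex $A_g$ on $\mathbb P^1$, and by the Gysin sequence the condition means
that $H^*(\mathbb P^1,A_g)=0$ for all $g$.

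\begin{Lem}[cf.\ \cite{KL,LY}]\label{rankone}
1) If $\alpha^*\cL$ is non-constant, then $\Phi_s:\cD_\cL\to\cD_{s^*\cL}$ is a
$t$-exact equivalence.

2) If $\alpha^*\cL$ is constant, then $s^*\cL=\cL$, and there is a
$G$-equivariant morphism $\Id\to\Phi_s$ of triangulated functors on $\cD_\cL$
which is an isomorphism on $s$-acyclic objects.
\end{Lem}

\begin{proof}
The closure of $\cO_s$ is smooth, and its boundary is the smooth divisor
$\cO_1$. The local system $N_s|_{\cO_s}$ is tame. Its monodromy around $\cO_1$
is that of $\alpha^*\cL$ around $0$, since
$\varphi_s\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)
\in U\dot s\alpha(z)U$.

1) The monodromy is non-trivial, so the $!$- and $*$-extensions of $N_s$ across
$\cO_1$ agree. The same holds for the integrand in \eqref{kernel}, because a
local section of $G\to\cB$ turns it into an external product of $A$ and
$N_s(U,\cdot)$. As $\cB$ is proper, $p_{2!}p_1^*A=p_{2*}p_1^*A$. Now $p_1$ is
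smooth of relative dimension $1$ and $p_2$ is affine, so $\Phi_s$ is $t$-exact
by Artin's theorem \cite[4.1]{BBD}.

The kernel of $\Phi_s\Phi_s$ is
$\int_{x'}N_{s,\cL}(x,x')N_{s,s^*\cL}(x',x'')[2]$. It is supported on
$\cO_s\cup\cO_1$. Over a point of $\cO_s$ we integrate a non-constant tame local
system of rank one on $\mathbb G_m$, and get $0$. Over a point of $\cO_1$ we
integrate a tame, hence constant, local system of rank one on $\mathbb A^1$. So
the kernel is $N_1$, and $\Phi_s\Phi_s\simeq\Id$. The same applies to $s^*\cL$.

2) We have $s^*\cL=\cL$ because $t\mapsto s(t)t^{-1}$ factors through $\alpha$.
Now $N_s$ extends to a local system $\overline N$ on $\cO_s\cup\cO_1$, and we
get an equivariant triangle $N_1\to N_s[1]\to\overline N[1]$. The stalk of
$\int_xA(x)\overline N(x,x')$ at $x'=gU$ is $R\Gamma(\mathbb P^1,A_g)$.
\end{proof}

\begin{Def}
The category $\Perv^0_\cL$ consists of those $A\in\Perv_\cL$ for which $\Phi_yA$
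is $s$-acyclic for all $y\in W$ and all simple reflections $s$.
\end{Def}

For quasi-regular $\cL$ we have $\Perv^0_\cL=\Perv_\cL$.

\begin{Rem}
This agrees with \cite[2.3--2.5]{BP}. There one passes to the simply connected
group, so that $X$ is the complement of the zero section $i$ of a rank two vector
bundle with projection $\pi_s$. One asks that $i^*$, $i^!$, $\pi_{s*}$ and
$\pi_{s!}$ kill the extension by zero of $\Phi_yA$. On monodromic complexes
$\pi_{s*}=i^*$ and $\pi_{s!}=i^!$, so this is just $s$-acyclicity.
\end{Rem}

\section{Character sheaves and matrix coefficients}\label{char}

\subsection{The sheaf $\cK_\cL$ and its Weil structure}\label{charsheaf}
Let $\tG=\{(g,hB)\mid h^{-1}gh\in B\}$. Let $\pi:\tG\to G$ be the projection,
and let $\mu(g,hB)\in T$ be the image of $h^{-1}gh$. Put
$\cK_\cL=\pi_!\mu^*\cL[\dim G]$. Directly from the definitions,
\begin{equation}\label{K}
\cK_\cL(g)=\int_xN_1(x,g^{-1}x)\,[\dim G].
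\end{equation}

We use the following standard facts (cf.\ \cite{L1,La}). The map $\pi$ is proper
and small. Over the regular semisimple locus $G_{rs}$ it is a Galois covering
$\tG_{rs}=G/T\times T_{rs}\to G_{rs}$ with group $W$, and there $\mu$ is the
second projection, which is $W$-equivariant.

It follows that $\cK_\cL$ is the intermediate extension of the local system
induced from $\mu^*\cL|_{\tG_{rs}}$. Hence $\cK_{y^*\cL}\simeq\cK_\cL$ for
$y\in W$, and by Mackey's criterion $\cK_\cL$ is simple if $\cL$ is regular.

The endomorphism $w\circ\Fr$ of $\tG_{rs}$ lies over $\Fr$ on $G_{rs}$ and over
$\Fr_w$ on $T$. For $\cL\in\cS(T)^{\Fr_w}$ it therefore defines a Weil structure
on $\cK_\cL|_{G_{rs}}$, and so on $\cK_\cL$. This is Lusztig's Weil structure
(cf.\ \cite[3.5]{BP}), and $\tr(\cK_\cL)$ always refers to it.

\subsection{Matrix coefficients}
For $A,C\in\cD_\cL$ define complexes on $G$ by
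\[
m_{A,C}(g)=\int_xA(g^{-1}x)\,DC(x),\qquad m^\vee_{A,C}(g)=m_{A,C}(g^{-1}).
\]
The following proposition is the geometric core of the proof.

\begin{Prop}\label{key}
1) For any $A'\in\cD_{\cL'}$ the complex $m^\vee_{A,C}*A'$ is glued from the
$\Phi_yA$ with $y^*\cL=\cL'$.

2) If $\cL$ is regular, then the complex $g\mapsto\int_hm_{A,C}(hgh^{-1})$ is
glued from $\cK_\cL$.
\end{Prop}

\begin{proof}
Lemma \ref{bruhat} applies to $N(x,x')=\int_hDC(hx)\,A'(hx')$. The substitution
$x\mapsto hx$ gives
\[
(m^\vee_{A,C}*A')(x')=\int_h\int_xA(h^{-1}x)\,DC(x)\,A'(hx')
=\int_xA(x)\,N(x,x'),
\]
so 1) follows from \eqref{kernel}. With $A'=A$, the same substitution gives
\[
\int_hm_{A,C}(hgh^{-1})=\int_h\int_xA(hg^{-1}h^{-1}x)\,DC(x)
=\int_xN(x,g^{-1}x).
\]
For regular $\cL$ the complex $N$ is glued from $N_1$ alone, so 2) follows from
\eqref{K}.
\end{proof}

\section{Kazhdan--Laumon representations: the definition and the theorem}
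\label{statement}

\subsection{The pairing}\label{pairing}
Let $F$ be a triangulated endofunctor of one of our categories. An
\emph{$F$-object} is an object $A$ with an isomorphism $\sigma_A:A\to FA$. For
two $F$-objects, $\Ext^*(A,C)$ carries the operator
$\phi(f)=\sigma_C^{-1}\circ F(f)\circ\sigma_A$. When $\phi$ is invertible we put
\[
(A,C)=\sum_i(-1)^i\Tr\bigl(\phi^{-1},\Ext^i(A,C)\bigr).
\]

For $F=\Fr^*$ on $\cD(Y)$, the $F$-objects are Weil complexes. In this case
$\Ext^*(M,DM')$ is dual to $H^*_c(Y,M\otimes M')$, and $\phi^{-1}$ is the
transpose of Frobenius. So Grothendieck's trace formula reads
\begin{equation}\label{groth}
(M,DM')=\sum_{z\in Y(\fq)}\tr(M)(z)\,\tr(M')(z).
\end{equation}

\subsection{The representations $V_{\cL,w}$}
Fix $w\in W$ and $\cL\in\cS(T)^{\Fr_w}$. A \emph{$w$-Weil sheaf} is an
$\Fr^*\Phi_w$-object which lies in $\Perv^0_\cL$. For two such sheaves let
$(A,C)_X$ be the above pairing, with $\Ext$ computed in $\cD(X)$. The operator
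$\phi$ is invertible here, as Lemma \ref{compare} will show.

\begin{Def}
The space $V_{\cL,w}$ is the $\ql$-span of the isomorphism classes of $w$-Weil
sheaves, modulo the left kernel of $(\ ,\ )_X$. The group $\Gamma$ acts on it by
translations.
\end{Def}

In \cite[4.3]{BP} one first passes to the Grothendieck group, writes $C$ as a
Verdier dual, and divides the pairing by $\#T_w(\fq)$. None of this changes the
quotient. Both orders of $\Fr^*$ and $\Phi_w$ occur in \cite{BP}; they differ by
a relabeling of $w$, since $\Phi_w\Fr^*\simeq\Fr^*\Phi_{\Fr(w)}$.

\begin{Thm}\label{main}
1) For every $\cL\in\cS(T)^{\Fr_w}$ one has $0<\dim V_{\cL,w}<\infty$.

2) For quasi-regular $\cL$ the character of $V_{\cL,w}$ is
$(-1)^{\dim G+l(w)}\tr(\cK_\cL)$.

3) For quasi-regular $\cL$ one has
$\dim\End_\Gamma(V_{\cL,w})=\#W_\cL^{\Fr_w}$. In particular, $V_{\cL,w}$ is
irreducible for regular $\cL$.
\end{Thm}

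\begin{Rem}
Two normalizations differ from a literal reading of \cite{BP}, and both are
forced. First, the sign in 2) is not written there. It can be absorbed in the
Weil structure, but with Lusztig's structure it is needed: for $G=SL(2)$ and
$w=1$ one has $\tr(\cK_\cL)(1)=-(q+1)$.

Second, the operator displayed in \cite[4.3]{BP} is $\phi$. One must take its
inverse to obtain \eqref{groth}, which is the motivation given there. With
$\phi$ itself the quotient can be infinite-dimensional. Indeed, take $G=SL(2)$,
$w=1$ and $\cL$ non-constant. Extend by zero the Artin--Schreier sheaves of the
functions $z^d$, $d\equiv1\pmod{p(q-1)}$, from the open cell
$\mathbb A^1\subset\cB$. Up to a common non-zero factor, the matrix of traces of
$\phi$ has $1$ on the diagonal and $q$ elsewhere, so its rank is infinite.
\end{Rem}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to an exact functor}
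Write $\Fr^*\Phi_w=\Fr^*\Phi_{s_k}\cdots\Phi_{s_1}$ on $\cD_\cL$, using a
reduced word for $w$. Delete the factors which fall under case 2) of Lemma
\ref{rankone}, and call the resulting functor $F$. It is a $t$-exact
autoequivalence of $\cD_\cL$. The same lemma gives a morphism
$F\to\Fr^*\Phi_w$, compatible with $\Gamma$, which is an isomorphism on
$\Perv^0_\cL$. Thus $w$-Weil sheaves are $F$-objects, and the two functors
define the same operator $\phi$ on their $\Ext$ groups in $\cD_\cL$. If $\cL$ is
quasi-regular, nothing is deleted.

From now on $(A,C)$ is computed in $\cD_\cL$. Let $\tV_\cL$ be the span of all
$F$-objects of $\cD_\cL$, modulo the left kernel of this pairing. We write $[A]$
for the class of $A$.

\begin{Lem}\label{compare}
For $w$-Weil sheaves $A,C$ the pairing $(A,C)_X$ is defined and equals
$c\,(A,C)$, where $c\ne0$ depends only on $w$.
\end{Lem}

\begin{proof}
This is the Leray spectral sequence of the $T$-torsor $\eta:X\to\overline X$
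from \ref{equiv}. Put $P=\eta_*\ql$. Its cohomology sheaves are constant, with
stalks $H^j(T)$, and by adjunction
\begin{equation}\label{leray}
\Ext^*_{\cD(X)}(A,C)=\Ext^*_{\cD_\cL}(A,C\otimes P).
\end{equation}

We have $\Fr^*\Phi_w=b_!a^*[l(w)]$, where $a,b$ are the projections of
$Z=\{(x,x')\mid(x,\Fr x')\in Z_w\}$. Let $\eta_Z$ be the quotient map for the
action $(x,x')\mapsto(\Fr_w(t)^nx,t^nx')$ on $Z$. Then $a$ and $b$ are maps of
torsors from $\eta_Z$ to $\eta$, over the endomorphisms $\Fr_w$ and $\Id$ of
$T$. So the base change maps $a^*P\to\eta_{Z*}\ql\leftarrow b^*P$ give an
isomorphism $a^*P\simeq b^*P$, which acts on $H^j(T)$ by $\Fr_w^*$. By the
projection formula it makes $C\otimes P$ and all $C\otimes\tau_{\le j}P$ into
$\Fr^*\Phi_w$-objects. Base change maps are compatible with the counit
$\eta^*P\to\ql$, so \eqref{leray} commutes with $\phi$.

The truncations give a $\phi$-equivariant spectral sequence converging to
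\eqref{leray}. It starts from $\Ext^*_{\cD_\cL}(A,C)\otimes H^*(T)$, with the
invertible operator $\phi\otimes\Fr_w^*$. Hence the lemma holds with
$c=\det(1-(\Fr_w^*)^{-1},H^1(T))$. This is non-zero, because the eigenvalues of
$\Fr_w^*$ on $H^1(T)$ are $q$ times roots of unity.
\end{proof}

For each simple $S\in\Perv_\cL$ with $FS\simeq S$ we fix one such isomorphism.
It is unique up to a scalar.

\begin{Lem}\label{devissage}
For any $F$-object $A$, the function $(A,\cdot)$ is a linear combination of the
functions $(S,\cdot)$, where $S$ runs over the $F$-stable constituents of $A$.
The analogous statements hold for $(\cdot,A)$, and for the trace function of a
Weil complex.
\end{Lem}

\begin{proof}
Since $F$ is a $t$-exact equivalence, $\sigma_A$ respects the perverse
truncations of $A$ and the socle filtrations of its perverse cohomology. Traces
are additive in long exact sequences, so we may assume that
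$A=\bigoplus S\otimes E_S$, with $E_S$ vector spaces. Then $\sigma_A$ permutes
the summands. Only those with $FS\simeq S$ contribute to a trace, and on such a
summand $\sigma_A$ is the tensor product of $\sigma_S$ with an operator on
$E_S$.
\end{proof}

The two lemmas together give:

\begin{Cor}\label{sub}
The representation $V_{\cL,w}$ is a subquotient of $\tV_\cL$. The two are equal
if $\cL$ is quasi-regular.
\end{Cor}

\subsection{Convolution and traces}
The kernels $N_s$ are $G$-equivariant, so base change gives an isomorphism of
triangulated functors $F(M*A)\simeq\Fr^*M*FA$. Hence the convolution of a Weil
complex with an $F$-object is an $F$-object. For the skyscraper sheaf $\delta_g$
at $g\in\Gamma$ we get the translate $\delta_g*A=gA$.

\begin{Lem}\label{trace}
Let $A,C$ be $F$-objects, and let $M$ be a Weil complex on $G$.

1) The complex $m_{A,C}$ has a Weil structure with trace function
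$g\mapsto(gA,C)$.

2) In $\tV_\cL$ one has $[M*A]=\sum_{g\in\Gamma}\tr(M)(g)\,g[A]$.
\end{Lem}

\begin{proof}
Put $H=Dm_{A,C}$. By \eqref{hom}, $\Hom(M*A,C)=\Hom(M,H)$, functorially in
$M\in\cD(G)$. Applying $F$ and using $\sigma_A,\sigma_C$, we get a functorial
bijection $\Hom(M,H)\to\Hom(\Fr^*M,H)$. Since $\Fr^*$ is an equivalence,
Yoneda's lemma shows that this bijection is
$f\mapsto\sigma_H^{-1}\circ\Fr^*f$ for a unique isomorphism
$\sigma_H:H\to\Fr^*H$. Give $m_{A,C}$ the dual Weil structure.

By construction, for a Weil complex $M$ the identification
$\Ext^*(M*A,C)=\Ext^*(M,H)$ commutes with $\phi$. So \eqref{groth} gives
\[
(M*A,C)=\sum_{g\in\Gamma}\tr(M)(g)\,\tr(m_{A,C})(g).
\]
Taking $M=\delta_g$ proves 1). Since $C$ is arbitrary, the same formula then
proves 2).
\end{proof}

\subsection{Whittaker sheaves and non-vanishing}\label{whit}
The pinning gives a rational homomorphism $U\to\mathbb G_a$ which is an
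isomorphism on each simple root subgroup. Let $\cE$ be the inverse image of a
non-trivial Artin--Schreier sheaf, and put $\psi=\tr(\cE)$. By the Bruhat
decomposition:
\begin{itemize}
\item[$(*)$] A Borel subgroup which is not opposite to $B$ contains a
$U$-conjugate of a simple root subgroup, and $\cE$ is non-constant on this
conjugate.
\end{itemize}

Hence a $(U,\cE)$-equivariant object of $\cD_\cL$ vanishes outside the open cell
$U\times T\subset X$, and so does its dual. Let $\cW_\cL$ be the extension by
zero of $\cE\boxtimes\cL[\dim X]$ from this cell. It follows that $\cW_\cL$ is a
simple perverse sheaf, and that every $(U,\cE)$-equivariant object is glued from
it. Moreover, $\Ext^*_{\cD_\cL}(\cW_\cL,\cW_\cL)=H^*(U)=\ql$.

The sheaf $A=\cW_\cL$ is $s$-acyclic for every $s$. Indeed, when $\alpha^*\cL$
is constant, each $A_g$ of \ref{simple} is either zero or, up to shift, the
extension by zero of a non-trivial Artin--Schreier sheaf on $\mathbb A^1$. So in
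both cases of Lemma \ref{rankone}, $\Phi_s\cW_\cL$ is a simple perverse sheaf.
It is $(U,\cE)$-equivariant, hence isomorphic to $\cW_{s^*\cL}$. Likewise
$\Fr^*\cW_\cL\simeq\cW_{\Fr^*\cL}$.

All this holds for any $\cL\in\cS(T)$. For our $\cL$ it shows that
$\cW=\cW_\cL$ can be made a $w$-Weil sheaf. Since $\phi$ fixes the identity
morphism, $(\cW,\cW)=1$. By Lemma \ref{compare}, $V_{\cL,w}\ne0$.

\subsection{Finite-dimensionality}\label{finite}
Like any representation of $\Gamma$ over $\ql$, the space $\tV_\cL$ is a direct
sum of irreducible ones. Let $\rho\subset\tV_\cL$ be irreducible, with character
$\chi$. Choose $v\in\rho$ and an $F$-object $C$ with $(v,C)\ne0$. Schur
orthogonality gives
\begin{equation}\label{schur}
\sum_{g\in\Gamma}(g^{-1}v,C)\,\chi(g)=\kappa,\qquad
\sum_{h\in\Gamma}(hgh^{-1}v,C)=\kappa\,\chi(g),
\end{equation}
where $\kappa=(v,C)\,\#\Gamma/\dim\rho\ne0$.

By Lemma \ref{devissage}, $v$ is a combination of classes of simple perverse
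$F$-objects. By the first identity in \eqref{schur}, for one of them, say $A$,
the element
\[
f=\sum_{g\in\Gamma}(g^{-1}A,C)\,g\in\ql[\Gamma]
\]
has non-zero trace on $\rho$.

Now let $\cL'\in\cS(T)^{\Fr_w}$, and let $f$ act on $\tV_{\cL'}$. By Lemma
\ref{trace}, $f[A']=[m^\vee_{A,C}*A']$. By Proposition \ref{key}(1) and Lemma
\ref{devissage}, the image of $f$ lies in the span of the classes of the
$F$-stable constituents of the complexes $\Phi_yA$ with $y^*\cL=\cL'$. Each copy
of $\rho$ in $\tV_{\cL'}$ contributes to the rank of $f$. Therefore
\begin{equation}\label{bound}
\dim\Hom_\Gamma(\rho,\tV_{\cL'})\le
\#\Bigl\{\text{constituents of }\bigoplus_{y^*\cL=\cL'}\Phi_yA\Bigr\}.
\end{equation}

Taking $\cL'=\cL$, we see that all multiplicities in $\tV_\cL$ are finite. So
$\dim\tV_\cL<\infty$, and part 1) of Theorem \ref{main} follows from Corollary
\ref{sub}.

\subsection{The case of regular $\cL$}\label{regular}
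Let $\cL$ be regular. For $\cL'=\cL$ the right hand side of \eqref{bound} is
$1$, so $\tV_\cL$ is multiplicity free.

For any $F$-objects $A,C$, the function $\sum_{h\in\Gamma}(hgh^{-1}A,C)$ is the
trace function of $\int_hm_{A,C}(hgh^{-1})$, by Lemma \ref{trace}(1). By
Proposition \ref{key}(2) the only possible constituent of this complex is the
simple sheaf $\cK_\cL$. So by Lemma \ref{devissage} the function is a multiple
of $\tr(\cK_\cL)$. The second identity in \eqref{schur} now shows that the
character of \emph{every} irreducible $\rho\subset\tV_\cL$ is a multiple of
$\tr(\cK_\cL)$. Distinct irreducible characters are not proportional. Hence
$\tV_\cL$ is irreducible, and its character $\chi_\cL$ is a multiple of
$\tr(\cK_\cL)$.

If $\cL'\in\cS(T)^{\Fr_w}$ is also regular, then
\begin{equation}\label{conj}
\chi_\cL=\chi_{\cL'}\quad\Longleftrightarrow\quad
\cL'=y^*\cL\ \text{ for some }y\in W.
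\end{equation}
The implication $\Rightarrow$ follows from \eqref{bound}. Conversely, if
$\cL'=y^*\cL$, then the simple sheaves $\cK_\cL$ and $\cK_{\cL'}$ are
isomorphic, so the two characters are proportional and hence equal.

To find the ratio of $\chi_\cL$ to $\tr(\cK_\cL)$, we evaluate both functions on
the idempotent
\[
e=\frac1{\#U(\fq)}\sum_{u\in U(\fq)}\psi(u)\,u.
\]
For any $F$-object $A$ the complex $\cE*A$ is $(U,\cE)$-equivariant, hence glued
from $\cW$. By Lemmas \ref{trace}(2) and \ref{devissage}, $e[A]$ is a multiple
of $[\cW]$. On the other hand, $m_{\cW,\cW}|_U\simeq\cE^{-1}$. So by Lemma
\ref{trace}(1) the function $u\mapsto(u\cW,\cW)$ is a multiple of $\psi^{-1}$.
Its value at $1$ is $1$, whence $(e[\cW],\cW)=1$. Thus $e$ has rank one, that
is, $\chi_\cL(e)=1$. The next lemma therefore completes the proof of Theorem
\ref{main} for regular $\cL$.

\begin{Lem}\label{sign}
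One has
$\sum_{u\in U(\fq)}\psi(u)\tr(\cK_\cL)(u)=(-1)^{\dim G+l(w)}\,\#U(\fq)$.
\end{Lem}

\begin{proof}
We first check that the sum does not depend on $\cL\in\cS(T)^{\Fr_w}$. The image
of $(\pi,\mu):\tG\to G\times T$ is finite over $G$, so this map is small onto
its image. Hence $I=(\pi,\mu)_!\ql[\dim G]$ is an intermediate extension from
$G_{rs}\times T$, and $w\circ\Fr$ gives it a Weil structure for
$\Fr\times\Fr_w$. We have
$\cK_\cL=\mathrm{pr}_{1!}(I\otimes\mathrm{pr}_2^*\cL)$, and the Weil structures
agree because they agree over $G_{rs}$. Over $U$ the complex $I$ is supported on
$U\times\{1\}$, where $\cL$ is rigidified.

So we may take $\cL=\ql$. The deck transformations of $\tG_{rs}$ make $W$ act on
$\pi_!\ql$, and hence on
\[
H=H^*_c(U,\cE\otimes\pi_!\ql)
=H^*_c\bigl(\{(u,B')\mid B'\in\cB,\ u\in U\cap B'\},\cE\bigr).
\]
Our sum is $(-1)^{\dim G}$ times the alternating trace on $H$ of the usual
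Frobenius composed with the action of $w^{\pm1}$. Project to $B'$. By $(*)$ only
the subgroups $B'$ opposite to $B$ contribute, and for them $U\cap B'=1$. Thus
$H=H^*_c(\mathbb A^{\dim U})$ is a line in even degree, on which Frobenius acts
by $\#U(\fq)$.

It remains to show that each simple reflection $s$ acts on this line by $-1$,
that is, $H^s=0$. Let $\tG^s$ be the variety of pairs $(g,Q)$, where $Q\ni g$ is
a conjugate of the parabolic subgroup $B\cup B\dot sB$. It is smooth, and its
projection $\pi^s$ to $G$ is small, since $\tG\to\tG^s$ is onto. Over $G_{rs}$
it is the quotient of $\tG_{rs}$ by $s$. So $(\pi_!\ql)^s=\pi^s_!\ql$ (cf.\
\cite{BM}), and
\[
H^s=H^*_c\bigl(\{(u,Q)\mid u\in U\cap Q\},\cE\bigr).
\]
The Borel subgroups of $Q$ form a projective line, which cannot lie in the
affine open cell. By $(*)$, $H^*_c(U\cap Q,\cE)=0$ for every $Q$. Hence $H^s=0$.
\end{proof}

\subsection{The case of quasi-regular $\cL$}\label{quasi}
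We quote two facts about reductive groups (\cite[1.21 and Theorem 5.13]{DL}).
\begin{itemize}
\item There is a closed embedding $G\subset G^+$ over $\fq$, where $G^+$ is
connected reductive, has connected center, and has the same derived group as
$G$.
\item For a group with connected center, $W_\cL$ is generated by the reflections
whose coroots $\alpha$ have constant $\alpha^*\cL$. In particular, every
quasi-regular local system is regular.
\end{itemize}

Let $T^+\supset T$ be the maximal torus of $G^+$, and put $\Gamma^+=G^+(\fq)$.
The group $W$ acts trivially on the torus $T^+/T=G^+/G$, so Lang's theorem gives
\begin{equation}\label{lang}
\Gamma^+/\Gamma=(G^+/G)(\fq)=T^+_w(\fq)/T_w(\fq).
\end{equation}
Let $\cL$ be quasi-regular. Extending the character $\tr(\cL)$ to $T_w^+(\fq)$,
we get an $\Fr_w$-stable extension $\cL^+\in\cS(T^+)$ of $\cL$. All coroots take
values in $T$, so every extension of $\cL$ is regular.

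The $T^+$-torsor $G^+/U\to\cB$ is induced from the $T$-torsor $X\to\cB$. Hence
restriction to $X$ is an equivalence $\cD_{\cL^+}\to\cD_\cL$. It commutes with
$F=\Fr^*\Phi_w$ and with $\Gamma$, and so
\[
V_{\cL,w}=\tV_\cL=\tV_{\cL^+}|_\Gamma .
\]
Also $\cK_{\cL^+}[-\dim G^+]$ restricts to $\cK_\cL[-\dim G]$, and the Weil
structures agree because they agree over $G_{rs}$. So part 2) of Theorem
\ref{main} follows from the regular case for $G^+$.

By Frobenius reciprocity, $\dim\End_\Gamma(V_{\cL,w})$ is the number of
characters $\lambda$ of the abelian group \eqref{lang} such that
$\lambda\chi_{\cL^+}=\chi_{\cL^+}$. Let $\Lambda$ be the local system on $G^+/G$
which corresponds to $\lambda$. By the projection formula
$\cK_{\cL^+\otimes\Lambda}=\cK_{\cL^+}\otimes\Lambda$, so that
$\lambda\chi_{\cL^+}=\chi_{\cL^+\otimes\Lambda}$. By \eqref{lang},
$\cL^+\otimes\Lambda$ runs exactly once over the $\Fr_w$-stable extensions of
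$\cL$.

In view of \eqref{conj} and the regularity of $\cL^+$, we are therefore counting
the $y\in W$ for which $y^*\cL^+$ extends $\cL$ and is $\Fr_w$-stable. The first
condition says that $y\in W_\cL$. For the second, write
$y\circ\Fr_w=\Fr_w\circ y'$ with $y'\in W$. Then $\Fr_w^*y^*\cL^+=y'^*\cL^+$,
which equals $y^*\cL^+$ exactly when $y'=y$. So the number is $\#W_\cL^{\Fr_w}$.
This proves part 3), and completes the proof of Theorem \ref{main}. \qed

\end{document}
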